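\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Image}{Im}

\begin{document}

\title{A short proof of the stability theorem for Sasakian metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sasakian metrics, transversely holomorphic flows, basic Euler class}
\subjclass[2020]{Primary: 32G07; Secondary: 53C25}

\begin{abstract}
Nozawa proved that a Sasakian metric on a closed manifold extends smoothly along small deformations of its Reeb flow through transversely holomorphic Riemannian flows, provided that the basic Euler class stays of degree~$(1,1)$. We give a short proof of this theorem. We write down the family of contact forms by inverting one elliptic operator on $1$-forms. We then check at each parameter separately that it is Sasakian, using the maximum principle and the evenness of the first Betti number.
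\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The stability theorem for Sasakian metrics}
K\"{a}hler metrics on a compact manifold survive small deformations of the complex structure, by Kodaira and Spencer~\cite{KS}. For a Sasakian manifold, the role of the complex structure is played by the Reeb flow with its transverse complex structure, and here there is an obstruction: the $(0,2)$-component of the basic Euler class. Nozawa~\cite{Nozawa} showed that there is no other. His theorem is used by van~Coevering~\cite{vanCoevering} and by Boyer, Huang and T{\o}nnesen-Friedman~\cite{BHT}, and we know of no proof of it besides the original one. For the related stability of transversely K\"{a}hler structures on a fixed foliation, see El~Kacimi~Alaoui and Gmira~\cite{EG} and Ra\'{z}ny~\cite{Razny}.

By a flow we mean a foliation of dimension one. Let $(g,\eta)$ be a Sasakian metric on a closed manifold~$M$. Consider a smooth family $\{(\mathcal{F}^{t},J^{t},g_{\nu}^{t})\}_{t\in V}$ of transversely holomorphic Riemannian flows on~$M$, where $V\subseteq\mathbb{R}^{\ell}$ is open and contains~$0$, whose member at $t=0$ is the transversely K\"{a}hler Reeb flow of $(g,\eta)$.
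\begin{theorem}[Theorem~1.1 of Nozawa~\cite{Nozawa}]\label{thm:main}
Suppose that every $(\mathcal{F}^{t},J^{t})$ has basic Euler class of degree~$(1,1)$. Then, over some open neighborhood $V_{1}\subseteq V$ of~$0$, the metric $(g,\eta)$ extends to a smooth family $\{(g^{t},\eta^{t})\}_{t\in V_{1}}$ of Sasakian metrics such that $(\mathcal{F}^{t},J^{t})$ is the transversely holomorphic Reeb flow of $(g^{t},\eta^{t})$.
\end{theorem}
\noindent The hypothesis is explained in Section~\ref{sec:Euler}. It provides certain differential forms for each~$t$, but gives no control on how they vary with~$t$. This is the main difficulty, since the spaces of basic forms jump when the flow moves.

\subsection{Outline of the proof}
The proof in~\cite{Nozawa} first produces Killing metrics for $\mathcal{F}^{t}$ close to~$g$, by means of the invariance of tautness, leafwise cohomology and \'{A}lvarez~L\'{o}pez's theory of mean curvature forms. It then shows that the kernel of the Laplacian of a modified differential has constant dimension, and applies the Kodaira--Spencer theory of harmonic projections.

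We need none of these steps. Instead we impose one more equation: we look for a $1$-form whose differential is a transverse $(1,1)$-form \emph{of trace~$1$} with respect to~$g_{\nu}^{t}$. Modulo closed forms, this problem is governed by an \emph{invertible} elliptic operator $A^{t}$ on $\Omega^{1}(M)$ (Lemma~\ref{lem:A}). Hence solutions are unique, and they are smooth in $t$ as soon as they exist. Existence can then be proved for one flow at a time, without any estimate (Proposition~\ref{prop:exist}).

Apart from standard facts on elliptic operators on closed manifolds and the Newlander--Nirenberg theorem, we use only the classical theorem that a closed Sasakian manifold of dimension at least~$3$ has even first Betti number (Tachibana~\cite{Tachibana}; see also Blair and Goldberg~\cite{BlairGoldberg}).

\subsection{Sources of the ideas}
From~\cite{Nozawa} we keep the idea of working with an elliptic operator on all $1$-forms of~$M$, and the correction~\eqref{eq:alpha} of the characteristic form. The constant trace condition is the Hermitian--Einstein equation for line bundles, and Lemma~\ref{lem:trace} adapts the argument of Gauduchon~\cite{Gauduchon} for the complex Laplacian. The device of adding derivatives along an isometric action to obtain an elliptic operator comes from El~Kacimi~Alaoui~\cite{EK}; for Sasakian manifolds see Goertsches, Nozawa and T\"{o}ben~\cite{GNT} and~\cite{Razny}. Our use of the Hodge--Riemann relation and of the parity of $b_{1}$ is modeled on the theory of compact complex surfaces (see Buchdahl~\cite{Buchdahl}).

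\section{Sasakian metrics and transverse forms}

Treating the components separately, we may assume that $M$ is connected. Let $\dim M=2n+1$, where $n\geq1$, the case $n=0$ being trivial. Forms are real unless otherwise stated.

\subsection{Transversely holomorphic Riemannian flows}
A transversely holomorphic flow $(\mathcal{F},J)$ is given by local submersions $(z_{1},\dots,z_{n})$ to $\mathbb{C}^{n}$ with holomorphic transition maps, and $J$ is the induced complex structure on $Q=TM/T\mathcal{F}$. A form is \emph{transverse} if it is a section of $\wedge^{\bullet}Q^{*}\subseteq\wedge^{\bullet}T^{*}M$, and \emph{basic} if its differential is transverse as well. A transverse $2$-form $\gamma$ is a \emph{$(1,1)$-form} if it is $J$-invariant; it is \emph{positive} if moreover $\gamma(X,JX)>0$ for all nonzero $X$ in~$Q$. We put $J\beta=-\beta\circ J$ for $\beta$ in $Q^{*}$.
\begin{definition}
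A $1$-form $\theta$ on $M$ is \emph{admissible} if $d\theta$ is a transverse $(1,1)$-form.
\end{definition}
\noindent For example,
\begin{equation}\label{eq:Jbeta}
\text{if $\beta$ is a closed basic $1$-form, then $J\beta$ is admissible,}
\end{equation}
because locally $\beta=df$ for a smooth function $f$ of~$z$, and $dJdf=2i\partial\overline{\partial}f$.

Let $g_{\nu}$ be a transverse metric, that is, a holonomy invariant metric on~$Q$. Then
\begin{equation}\label{eq:omega}
\omega(X,Y)=g_{\nu}(JX,Y)-g_{\nu}(X,JY)
\end{equation}
is a positive basic $(1,1)$-form, which need not be closed. The \emph{trace} of a transverse $2$-form $\gamma$ is the function defined by $\gamma\wedge\omega^{n-1}=(\tr\gamma)\,\omega^{n}$. In particular $\tr\omega=1$. If $\gamma$ is a $(1,1)$-form, then at each point there is a basis $\{e_{j},Je_{j}\}$ of $Q^{*}$ with $\omega=\sum e_{j}\wedge Je_{j}$ and $\gamma=\sum\lambda_{j}e_{j}\wedge Je_{j}$, so that $\tr\gamma=\frac1n\sum\lambda_{j}$. If $\tr\gamma=0$, then $\gamma=0$ for $n=1$, while for $n\geq2$ the equality $\sum_{j\neq k}\lambda_{j}\lambda_{k}=-\sum\lambda_{j}^{2}$ gives the Hodge--Riemann relation
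\begin{equation}\label{eq:HR}
\gamma\wedge\gamma\wedge\omega^{n-2}=-\frac{\lambda_{1}^{2}+\dots+\lambda_{n}^{2}}{n(n-1)}\,\omega^{n}.
\end{equation}

A family $\{(\mathcal{F}^{t},J^{t},g_{\nu}^{t})\}_{t\in V}$ is \emph{smooth} if $T\mathcal{F}^{t}$, $J^{t}$ and $g_{\nu}^{t}$ are smooth over $M\times V$.

\subsection{A criterion for Sasakian metrics}
A Riemannian metric $g$ and a contact form $\eta$ form a \emph{Sasakian metric} if $dr^{2}+r^{2}g$ is a K\"{a}hler metric on $M\times\mathbb{R}_{>0}$ with K\"{a}hler form $\frac12d(r^{2}\eta)$. (The constant $\frac12$ and the signs are a matter of convention.) In this case the Reeb flow is transversely holomorphic, $d\eta$ is a positive transverse $(1,1)$-form, the transverse metric is $g_{\nu}=\frac12d\eta(\cdot,J\cdot)$, and
\begin{equation}\label{eq:metric}
g=\eta\otimes\eta+\tfrac12\,d\eta(\cdot,J\cdot);
\end{equation}
see Boyer and Galicki~\cite{BG}. Note that~\eqref{eq:omega} then gives $\omega=d\eta$. The converse is also well known, and we include its proof.
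\begin{lemma}\label{lem:Sasaki}
Let $(\mathcal{F},J)$ be a transversely holomorphic flow. Let $\eta$ be an admissible $1$-form which is nowhere zero on $T\mathcal{F}$ and such that $d\eta$ is positive. Then~\eqref{eq:metric} defines a Sasakian metric $(g,\eta)$ whose transversely holomorphic Reeb flow is $(\mathcal{F},J)$.
\end{lemma}
\begin{proof}
The form $\eta$ is contact, and its Reeb field $\xi$ spans $T\mathcal{F}$. Define an almost complex structure $I$ on $M\times\mathbb{R}_{>0}$ by $I(r\partial_{r})=\xi$ and $I=J$ on $\ker\eta\cong Q$. Its $(1,0)$-forms are locally spanned by the $dz_{j}$ and $dr/r+i\eta$. Their differentials $0$ and $i\,d\eta$ have no $(0,2)$-part, so $I$ is integrable. The closed form $\Omega=\frac12d(r^{2}\eta)=r\,dr\wedge\eta+\frac12r^{2}d\eta$ satisfies $\Omega(\cdot,I\cdot)=dr^{2}+r^{2}g$, so this metric is K\"{a}hler.
\end{proof}

\section{Basic Euler classes and admissible forms of constant trace}

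In this section $(\mathcal{F},J,g_{\nu})$ is a single transversely holomorphic Riemannian flow on~$M$ whose basic Euler class is of degree~$(1,1)$. We first recall what this means.

\subsection{Basic Euler classes of degree~$(1,1)$}\label{sec:Euler}
A flow is \emph{isometric} if it is spanned by a Killing field $\xi$ of some Riemannian metric. After a conformal change $\xi$ has length~$1$, and then its dual $1$-form $\chi$ satisfies $\chi(\xi)=1$ and $\iota_{\xi}d\chi=0$. The basic cohomology class of $d\chi$, up to a nonzero factor, is the \emph{basic Euler class} of Saralegui~\cite{Saralegui}.
\begin{definition}[Section~3.4 of~\cite{Nozawa}]\label{def:11}
The basic Euler class of an isometric transversely holomorphic flow is \emph{of degree~$(1,1)$} if $(d\chi)^{0,2}=\overline{\partial}\sigma$ for some complex basic $(0,1)$-form~$\sigma$.
\end{definition}
\begin{remark}
As in~\cite{Nozawa}, the notion is defined for isometric flows, so the hypothesis of Theorem~\ref{thm:main} says in particular that each $\mathcal{F}^{t}$ is isometric. Near $t=0$ this is no restriction, since tautness is invariant in smooth families of Riemannian flows (\cite{Nozawa2}; see Section~4.3 of~\cite{Nozawa}). Our argument does not use this fact. It uses one arbitrary choice of $(\xi,\chi,\sigma)$ for each~$t$.
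\end{remark}

Fix such a choice, and let
\begin{equation}\label{eq:alpha}
\alpha=\chi-\sigma-\overline{\sigma}.
\end{equation}
Then $\alpha$ is admissible and $\alpha(\xi)=1$. The flow of $\xi$ therefore preserves $\alpha$, as well as $J$ and~$\omega$. We extend $J$ to all $1$-forms by $J\alpha=0$, and the trace to all $2$-forms by $\alpha\wedge\gamma\wedge\omega^{n-1}=(\tr\gamma)\,\alpha\wedge\omega^{n}$.

\subsection{Making the trace constant}
Define an operator $L$ on $C^{\infty}(M)$ by
\begin{equation*}
Lf=\xi(\xi f)+\tr(dJdf).
\end{equation*}
\begin{lemma}\label{lem:trace}
\begin{enumerate}
\item If $Lf$ is constant, then $f$ is constant.
\item For every admissible $\theta$ there is a basic function $f$ such that the admissible form $\theta-Jdf$ has a differential of constant trace.
\end{enumerate}
\end{lemma}
\begin{proof}
The second order part of $L$ is given by the quadratic form $\zeta(\xi)^{2}+\tr(\zeta\wedge J\zeta)$ on covectors~$\zeta$. This form is positive definite, and $L1=0$. If $Lf$ is constant, then $Lf\geq0$ or $Lf\leq0$ on~$M$, and Hopf's strong maximum principle (Theorem~3.5 of~\cite{GT}) shows that $f$ is constant. This proves~(1).

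By~(1), we have $\ker L=\mathbb{R}$ and $\Image L\cap\mathbb{R}=0$. The index of $L$ is zero, because $L$ has the same principal symbol as a Laplace--Beltrami operator. Hence $C^{\infty}(M)=\Image L\oplus\mathbb{R}$, and we can write $\tr d\theta=Lf+c$ with $c\in\mathbb{R}$. The function $\tr d\theta$ is basic and $L$ commutes with~$\xi$, so $L(\xi f)=0$. Thus $\xi f$ is constant, and it vanishes where $f$ is maximal. So $f$ is basic, and $\tr d(\theta-Jdf)=c$. The form $\theta-Jdf$ is admissible by~\eqref{eq:Jbeta}.
\end{proof}

\subsection{Making the constant nonzero}
We now obtain the form required in the proof of Theorem~\ref{thm:main}.
\begin{proposition}\label{prop:exist}
Assume that $b_{1}(M)$ is even and that every admissible $\theta$ with $\tr d\theta=0$ is closed. Then there is an admissible $\theta$ with $\tr d\theta=1$.
\end{proposition}
\begin{proof}
Suppose not. By scaling, an admissible form whose differential has constant trace must then have trace zero, and so it is closed. Lemma~\ref{lem:trace}~(2) now says:
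\begin{equation}\label{eq:star}
\text{for every admissible $\theta$ there is a basic $f$ such that $\theta-Jdf$ is closed.}
\end{equation}
Taking $\theta=\alpha$, we get a closed form $\alpha_{0}$ with $\alpha_{0}(\xi)=1$. Let $K$ be the space of closed basic $1$-forms $\beta$ for which $J\beta$ is also closed. It is a complex vector space under~$J$. We claim that
\begin{equation*}
\mathbb{R}\oplus K\longrightarrow H^{1}(M;\mathbb{R}),\qquad(c,\beta)\longmapsto[c\alpha_{0}+\beta]
\end{equation*}
is an isomorphism. This makes $b_{1}(M)$ odd, which is a contradiction.

For injectivity, let $c\alpha_{0}+\beta=du$. Then $\xi u=c$, so $c=0$, as one sees at a maximum of~$u$. Hence $Lu=\tr(dJ\beta)=0$. By Lemma~\ref{lem:trace}~(1), $u$ is constant and $\beta=0$.

For surjectivity, represent a given class by a form $\rho$ which is harmonic for the $\xi$-invariant metric $\alpha\otimes\alpha+g_{\nu}$. Then $\mathcal{L}_{\xi}\rho=d(\rho(\xi))$ is harmonic and exact, so $c=\rho(\xi)$ is constant. The form $\beta=\rho-c\alpha_{0}$ is closed and basic. By~\eqref{eq:Jbeta} and~\eqref{eq:star}, $J(\beta-df)$ is closed for some basic~$f$. Thus $\beta-df$ lies in~$K$, and $(c,\beta-df)$ is mapped to~$[\rho]$.
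\end{proof}

\section{Construction of the family of Sasakian metrics}

\subsection{An invertible operator $A^{t}$}
We return to the family in Theorem~\ref{thm:main}. Let $\omega^{t}$ and $\tr^{t}$ be the form~\eqref{eq:omega} and the trace of $(\mathcal{F}^{t},J^{t},g_{\nu}^{t})$, so that $\omega^{0}=d\eta$. Norms, adjoints and harmonic forms now refer to the fixed metric~$g$.

Let $E^{t}\subseteq\wedge^{2}T^{*}M$ be the bundle of transverse $(1,1)$-forms of $(\mathcal{F}^{t},J^{t})$ of trace zero, and let $q^{t}$ be the orthogonal projection of $\wedge^{2}T^{*}M$ onto $(E^{t})^{\perp}$. Both are smooth in~$t$. Let $P$ be the $L^{2}$-projection onto harmonic $1$-forms. We define
\begin{equation*}
A^{t}=d^{*}q^{t}d+dd^{*}+P\colon\Omega^{1}(M)\longrightarrow\Omega^{1}(M).
\end{equation*}
\begin{lemma}\label{lem:A}
There is an open neighborhood $V_{1}$ of~$0$ on which $A^{t}$ is bijective and $(A^{t})^{-1}$ takes smooth families of $1$-forms to smooth families.
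\end{lemma}
\begin{proof}
We first check ellipticity. At a covector $\zeta\neq0$, the principal symbol of $d^{*}q^{t}d+dd^{*}$ corresponds to the quadratic form $a\mapsto|q^{t}(\zeta\wedge a)|^{2}+\langle\zeta,a\rangle^{2}$. Suppose that it vanishes at~$a$. Then $\zeta\wedge a$ lies in $E^{t}$ and has square zero, so $\zeta\wedge a=0$ by~\eqref{eq:HR} (for $n=1$, because $E^{t}=0$). Together with $\langle\zeta,a\rangle=0$, this gives $a=0$. Thus $A^{t}$ is the sum of a self-adjoint elliptic operator and a smoothing operator of finite rank. Consequently, for each $k\geq0$, the map of Sobolev spaces $A^{t}\colon L^{2}_{k+2}\to L^{2}_{k}$ is Fredholm of index zero, and its kernel consists of smooth forms.

Next we show that $A^{0}$ is injective. If $A^{0}\beta=0$, then
\begin{equation*}
0=\langle A^{0}\beta,\beta\rangle=\|q^{0}d\beta\|^{2}+\|d^{*}\beta\|^{2}+\|P\beta\|^{2},
\end{equation*}
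so $\gamma=d\beta$ is a section of~$E^{0}$. For $n=1$ this means $\gamma=0$. For $n\geq2$ we have $\gamma\wedge(d\eta)^{n-1}=0$, and hence
\begin{equation*}
d\big(\beta\wedge\eta\wedge\gamma\wedge(d\eta)^{n-2}\big)=\eta\wedge\gamma\wedge\gamma\wedge(d\eta)^{n-2}.
\end{equation*}
Stokes' theorem and~\eqref{eq:HR} give $\gamma=0$ again. So $\beta$ is harmonic, and $\beta=P\beta=0$.

Since invertibility is an open condition, $A^{t}\colon L^{2}_{2}\to L^{2}$ is invertible for $t$ in an open neighborhood $V_{1}$ of~$0$. For such $t$ the kernel is zero, so $A^{t}\colon L^{2}_{k+2}\to L^{2}_{k}$ is invertible for every~$k$. These bounded operators depend smoothly on~$t$, and hence so do their inverses. The Sobolev embedding theorem finishes the proof.
\end{proof}

For a $1$-form $\theta$, we write $\theta'$ for the coexact part of its Hodge decomposition. Since $d^{*}\theta'=0$ and $P\theta'=0$, we have
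\begin{equation}\label{eq:coexact}
d\theta'=d\theta,\qquad A^{t}\theta'=d^{*}q^{t}d\theta.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
For $t$ in $V_{1}$, define
\begin{equation}\label{eq:eta}
\eta^{t}=\eta+(A^{t})^{-1}d^{*}q^{t}(\omega^{t}-d\eta).
\end{equation}
This is a smooth family by Lemma~\ref{lem:A}, and $\eta^{0}=\eta$. Since $M$ is compact, we can shrink $V_{1}$ so that $\eta^{t}$ is nowhere zero on $T\mathcal{F}^{t}$ and $d\eta^{t}(X,J^{t}X)>0$ for all nonzero $X$ in $\ker\eta^{t}\cong TM/T\mathcal{F}^{t}$.

Fix $t$ in $V_{1}$. We show that $\eta^{t}$ is admissible for $(\mathcal{F}^{t},J^{t})$. If $\theta$ is admissible and $\tr^{t}d\theta=0$, then $A^{t}\theta'=0$ by~\eqref{eq:coexact}, so $\theta'=0$ and $\theta$ is closed. Moreover $b_{1}(M)$ is even, because $M$ is Sasakian. Proposition~\ref{prop:exist} therefore provides an admissible $\theta$ with $\tr^{t}d\theta=1$. For this form, $d\theta-\omega^{t}$ is a section of $E^{t}$, so~\eqref{eq:coexact} gives
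\begin{equation*}
A^{t}(\theta-\eta)'=d^{*}q^{t}(d\theta-d\eta)=d^{*}q^{t}(\omega^{t}-d\eta)=A^{t}(\eta^{t}-\eta).
\end{equation*}
Hence $\eta^{t}-\eta=(\theta-\eta)'$. It follows that $d\eta^{t}=d\theta$, so $\eta^{t}$ is admissible.

By the choice of $V_{1}$, the $(1,1)$-form $d\eta^{t}$ is positive. By Lemma~\ref{lem:Sasaki}, the form $\eta^{t}$ and the metric
\begin{equation*}
g^{t}=\eta^{t}\otimes\eta^{t}+\tfrac12\,d\eta^{t}(\cdot,J^{t}\cdot)
\end{equation*}
form a Sasakian metric whose transversely holomorphic Reeb flow is $(\mathcal{F}^{t},J^{t})$. This formula is smooth in~$t$, and $g^{0}=g$ by~\eqref{eq:metric}.
\end{proof}

\begin{remark}
Neither $V_{1}$ nor the family~\eqref{eq:eta} depends on the hypothesis on the Euler classes, and that hypothesis was used at one parameter at a time. So the proof gives slightly more than Theorem~\ref{thm:main}. For any smooth family of transversely holomorphic Riemannian flows through the Reeb flow of $(g,\eta)$, the form $\eta^{t}$ defines a Sasakian metric compatible with $(\mathcal{F}^{t},J^{t})$ at every $t$ in $V_{1}$ where the basic Euler class is of degree~$(1,1)$, however singular the set of such $t$ may be.
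\end{remark}

\begin{thebibliography}{99}

\bibitem{BlairGoldberg} D.~E.~Blair and S.~I.~Goldberg, \emph{Topology of almost contact manifolds}, J. Differential Geom. \textbf{1} (1967), 347--354.

\bibitem{BG} C.~P.~Boyer and K.~Galicki, \emph{Sasakian geometry}, Oxford University Press, 2008.

\bibitem{BHT} C.~P.~Boyer, H.~Huang and C.~W.~T{\o}nnesen-Friedman, \emph{Transverse K\"{a}hler holonomy in Sasaki geometry and $\mathcal{S}$-stability}, arXiv:2103.01112.

\bibitem{Buchdahl} N.~Buchdahl, \emph{On compact K\"{a}hler surfaces}, Ann. Inst. Fourier \textbf{49} (1999), 287--302.

\bibitem{vanCoevering} C.~van~Coevering, \emph{Stability of Sasaki-extremal metrics under complex deformations}, arXiv:1204.1630.

\bibitem{EK} A.~El~Kacimi~Alaoui, \emph{Op\'{e}rateurs transversalement elliptiques sur un feuilletage riemannien et applications}, Compositio Math. \textbf{73} (1990), 57--106.

\bibitem{EG} A.~El~Kacimi~Alaoui and B.~Gmira, \emph{Stabilit\'{e} du caract\`{e}re k\"{a}hl\'{e}rien transverse}, Israel J. Math. \textbf{101} (1997), 323--347.

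\bibitem{Gauduchon} P.~Gauduchon, \emph{La $1$-forme de torsion d'une vari\'{e}t\'{e} hermitienne compacte}, Math. Ann. \textbf{267} (1984), 495--518.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{GNT} O.~Goertsches, H.~Nozawa and D.~T\"{o}ben, \emph{Rigidity and vanishing of basic Dolbeault cohomology of Sasakian manifolds}, arXiv:1206.2803.

\bibitem{KS} K.~Kodaira and D.~C.~Spencer, \emph{On deformations of complex analytic structures, III. Stability theorems for complex structures}, Ann. of Math. (2) \textbf{71} (1960), 43--76.

\bibitem{Nozawa2} H.~Nozawa, \emph{Continuity of the \'{A}lvarez class under deformations}, J. Reine Angew. Math. \textbf{673} (2012), 125--159; arXiv:1009.1098.

\bibitem{Nozawa} H.~Nozawa, \emph{Deformation of Sasakian metrics}, Trans. Amer. Math. Soc. \textbf{366} (2014), 2737--2771; arXiv:0809.4699.

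\bibitem{Razny} P.~Ra\'{z}ny, \emph{Invariance of basic Hodge numbers under deformations of Sasakian manifolds}, arXiv:1908.11107.

\bibitem{Saralegui} M.~Saralegui, \emph{The Euler class for flows of isometries}, Differential geometry (Santiago de Compostela, 1984), Res. Notes in Math. \textbf{131}, Pitman, 1985, 220--227.

\bibitem{Tachibana} S.~Tachibana, \emph{On harmonic tensors in compact Sasakian spaces}, T\^{o}hoku Math. J. (2) \textbf{17} (1965), 271--284.

\end{thebibliography}

\end{document}
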